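\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}^{N-1}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\begin{center}
{\Large\bf\sffamily A necessary and sufficient condition for comparison\\[2pt]
in fractional mean curvature flows}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We study the level set equation of a front driven by the fractional mean curvature
associated with a measure $\nu$, with a continuous mobility and a bounded Lipschitz
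driving force. We assume only that $\min(1,|z|)$ is $\nu$-integrable. The measure need
not be even or have a density, and smooth sets may have infinite curvature. We prove that
the comparison principle holds if and only if $\nu$ gives no mass to affine hyperplanes.
Under this condition we construct the level set flow, for bounded and unbounded fronts,
and show that the solution depends continuously on $\nu$. If the integrability condition
fails at the origin, bounded sets disappear instantly.
\end{quote}

\section{Introduction}

This paper determines the interaction measures $\nu$ for which the level set equation
\begin{equation}\label{eq}
\partial_t u=\mu(\widehat{Du})\big[c_1(x)+\kappa[x,u]\big]|Du|
\quad\text{in }(0,+\infty)\times\R^N,\qquad N\ge2,
\end{equation}
satisfies a comparison principle. Here $\mu$ is a mobility, $c_1$ is a driving force,
$\hat p=p/|p|$, and
\begin{multline*}
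\kappa[x,u]=\nu\{z:u(x+z)\ge u(x),\ Du(x)\cdot z\le0\}\\
-\nu\{z:u(x+z)<u(x),\ Du(x)\cdot z>0\}
\end{multline*}
is the fractional mean curvature of the level set through $x$. The model case is
$\nu(dz)=|z|^{-N-\alpha}dz$ with $\alpha\in(0,1)$.

\subsection{Motivation and existing results}

Equation~\eqref{eq} was introduced by Imbert \cite{imbert}, in connection with
dislocation dynamics and fractional phase field models. It extends to singular
interactions a formulation due to Slep\v cev \cite{slepcev}. Let
\[
P_{r,e}=\{z\in B_1:\ r|z\cdot e|\le|z-(z\cdot e)e|^2\},\qquad r>0,\ e\in\S .
\]
The comparison principle \cite[Theorem~2]{imbert}, on which the definition of the flow
rests, makes three requirements on $\nu$.
\begin{itemize}
\item[(I1)] All the sets $B_\delta^c$ and $P_{r,e}$ have finite measure, and
$r\,\nu(B_r^c)+r\sup_e\nu(P_{r,e})\to0$ as $r\to0$.
\item[(I2)] $r\,\nu(P_{r,e}\cap B_\delta)\to0$ as $\delta\to0$, uniformly in $e\in\S$
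and $r\in(0,1)$.
\item[(I3)] $\nu$ has a density, which belongs to $W^{1,1}(B_\delta^c)$ for all
$\delta>0$.
\end{itemize}
In \cite{imbert}, (I1) is called (A3), and (I2)--(I3) together are called (A3').

Chambolle, Morini and Ponsiglione \cite{cmp} later built an axiomatic theory for
translation invariant curvatures and compact fronts. Stability with respect to the
curvature is studied in that framework in \cite{cdnp}, and particular classes of kernels
in \cite{cnr,cgl}. De Gennaro \cite{degennaro} treats non-linear laws, mobilities, and
forces that are constant in space. This theory does not need the Sobolev regularity (I3),
but it requires the curvature to be finite and continuous on smooth sets. A
distributional approach, which relies on a variational structure, was developed for the
fractional and Minkowski flows in \cite{cmr,acm}. No such structure is available for
\eqref{eq} when $\nu$ is not even. To our knowledge, the measures for which comparison
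holds have not been characterized, even among finite ones.

\subsection{Main results}

Our only standing assumption on the measure is
\begin{equation}\label{levy}
\int\min(1,|z|)\,\nu(dz)<+\infty .
\end{equation}
It follows from (I1). The condition that decides comparison is
\begin{equation}\label{H}\tag{H}
\nu\{z:z\cdot e=h\}=0\qquad\text{for all }e\in\S\text{ and }h\in\R .
\end{equation}
We prove the following.
\begin{itemize}
\item \emph{Under \eqref{levy}, the comparison principle holds for all mobilities and
driving forces if and only if \eqref{H} holds} (Theorem~\ref{thm:comp}). In particular,
(I2) and (I3) can be replaced in Imbert's theorem by \eqref{H}, and by nothing weaker.
\item Under \eqref{levy} and \eqref{H}, the Cauchy problem has a unique solution. It
depends continuously on $\nu$ for a weak topology (Theorem~\ref{thm:exist}) and defines a
geometric flow (Theorem~\ref{thm:geom}).
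\item The singularity allowed by \eqref{levy} is the strongest possible. Beyond it,
bounded sets vanish instantly (Proposition~\ref{prop:ext}).
\end{itemize}

There are two difficulties. The first is that, under \eqref{levy} alone, the curvature of
a ball can be infinite on a dense set of points, so the usual quadratic penalization is of
no use. We construct convex bodies adapted to $\nu$, whose curvature is \emph{everywhere}
bounded by a multiple of the \emph{average} curvature of a ball of the same size
(Proposition~\ref{prop:body}). The penalization is the squared distance to such a body.

The second difficulty is that level sets can carry $\nu$-mass. When the variables are
doubled, the subsolution counts this mass and the supersolution does not. What is left
over is the measure of a set of contact points, and \eqref{H} does not make that set
negligible. We therefore shift the penalization by a parameter $a$ and study the value
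$\Lambda(a)$ of the doubled problem. If comparison fails, every small $a$ produces a
contact set of definite mass. Several of these sets must overlap, and their intersection
is covered by countably many hyperplanes (Lemma~\ref{lem:rigid}).

\subsubsection*{Comments and related works}

Some of our tools have counterparts for local equations. Restricting the class of test
functions for a singular equation goes back to Ishii and Souganidis \cite{is}. A shift
parameter in the doubling of variables is used for crystalline flows by Giga and Giga
\cite{gg} and by Giga and Po\v z\'ar \cite{gp}, who also obtain test functions from a
resolvent problem. Our convex bodies play the role that Wulff shapes play in \cite{cmnp}.
The passage to a convex hull in their construction is in the spirit of Alvarez, Lasry and
Lions \cite{all}.

\bigskip\noindent\textbf{Organization of the article.}
Section~\ref{sec:prelim} contains the assumptions and the construction of the convex
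bodies. In Section~\ref{sec:visc} we define viscosity solutions and prove stability,
comparison and existence. Section~\ref{sec:lsa} deals with the geometric flow and with
the optimality of \eqref{levy}.

\medskip\noindent\textbf{Notation.}
$B_r$ is the open ball of radius $r$ centered at $0$, and $B_\infty=\R^N$. Points of
$Q=[0,+\infty)\times\R^N$ are written $X=(t,x)$ and $Y=(s,y)$, and a vector $z\in\R^N$ is
identified with $(0,z)$. We set $\Delta_zf(X)=f(X+z)-f(X)$. The space gradient is $D$ and
the space-time gradient is $\nabla$. We write $M(p)=\mu(\hat p)|p|$, with $M(0)=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}

We call $(\mu,c_1,\nu)$ a \emph{datum} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\mu:\S\to(0,+\infty)$ is continuous.
\item[(A2)] $c_1:\R^N\to\R$ is bounded and Lipschitz continuous.
\item[(A3)] $\nu$ is a non-negative Borel measure on $\R^N\setminus\{0\}$ satisfying
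\eqref{levy}.
\end{itemize}
The boundedness of $c_1$ is also used in the proof of \cite[Theorem~2]{imbert}. Initial
conditions are taken in the space $BUC(\R^N)$ of bounded uniformly continuous functions.

To see that (I1) implies \eqref{levy}, fix $r\le1$ with $\sup_e\nu(P_{r,e})<+\infty$ and
integrate over $e$. A point $z\in B_1$ belongs to $P_{r,e}$ whenever
$|\hat z\cdot e|\le|z|/2$, and these vectors $e$ form a set of measure at least $c|z|$.

\begin{ex}
Every density $J\ge0$ with $\min(1,|z|)J\in L^1$ satisfies (A3) and \eqref{H}. This
includes $J(z)=g(\hat z)|z|^{-N-\alpha}$ with $g\in L^1(\S)$ and $\alpha\in(0,1)$. If
$g(\theta)=\sum_j2^{-j}|\theta\cdot e_j|^{\alpha-1}$, the unit ball has infinite
curvature at every $e_j$, and these points may be dense in $\S$.
\end{ex}

\begin{ex}
In polar coordinates, let $\nu=r^{-1-\alpha}dr\,\omega(d\theta)$, where $\alpha\in(0,1)$
and $\omega$ is any finite measure on $\S$. Then (A3) holds, and \eqref{H} means that
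$\omega(e^\perp\cap\S)=0$ for all $e$.
\end{ex}

\begin{ex}
The surface measure of a sphere, or of a part of a sphere, satisfies (A3) and \eqref{H}.
The corresponding curvature is not continuous on smooth sets.
\end{ex}

We measure the size of $\nu$ at scale $r$ by
\[
m_\nu(r)=\int\min\Big(1,\frac{|z|}r\Big)\,\nu(dz).
\]
By dominated convergence, $r\,m_\nu(r)\to0$ as $r\to0$. The restriction of $\nu$ to
$B_\rho^c$ is a finite measure, denoted by $\nu^\rho$.

We write $\nu_n\to\nu$ if $\int f\,d\nu_n\to\int f\,d\nu$ for every continuous $f$ with
$|f(z)|\le\min(1,|z|)$. In that case $m_{\nu_n}(r)\to m_\nu(r)$, and
$\nu_n^\rho\to\nu^\rho$ narrowly whenever $\nu(\partial B_\rho)=0$. For example,
$\nu^{1/n}*\varrho_n\to\nu$ if $\varrho_n$ is a mollifier supported in $B_{1/(2n)}$. Data
are said to converge if the measures converge in this sense and the mobilities and forces
converge uniformly.

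We shall use the following form of the portmanteau theorem. Let $\sigma_n\to\sigma$ be
narrowly convergent finite measures, and let $p_n\to p$. Let $E_n$ and $E$ be closed sets
such that $E$ contains every limit of points $z_k\in E_{n_k}$ with $n_k\to\infty$. Then
\begin{equation}\label{port}
\limsup_n\big(\sigma_n(E_n)-\sigma_n\{p_n\cdot z>0\}\big)\le\sigma(E)-\sigma\{p\cdot z>0\}.
\end{equation}
Indeed, the closed sets $\overline{\bigcup_{n\ge k}E_n}$ decrease to a subset of $E$, and
the same argument applies to the sets $\{p_n\cdot z\le0\}$.

\subsection{Fractional mean curvature}

For a Borel function $u$ and a vector $p\ne0$, let
\[
\kappa^*[X,p,u]=\nu\{z:\Delta_zu(X)\ge0,\ p\cdot z\le0\}
-\nu\{z:\Delta_zu(X)<0,\ p\cdot z>0\},
\]
provided that one of the two terms is finite, and let
$\kappa_*[X,p,u]=-\kappa^*[X,-p,-u]$. For $\phi\in C^1$ and $\rho\in(0,+\infty]$, let
\[
\kappa_+^\rho[X,\phi]=\nu\{z\in B_\rho:\Delta_z\phi(X)\ge0,\ D\phi(X)\cdot z\le0\}
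\]
if $D\phi(X)\neq0$, and $\kappa_+^\rho[X,\phi]=0$ otherwise.

Suppose that $u-\phi$ has a global maximum at $X$, that $p=D\phi(X)\ne0$, and that
$\kappa_+^\infty[X,\phi]$ is finite. Since $\Delta_zu(X)\le\Delta_z\phi(X)$, we have
$\kappa^*[X,p,u]\le\kappa_+^\infty[X,\phi]$, and for every $\rho>0$
\begin{equation}\label{split}
\kappa^*[X,p,u]\le\kappa_+^\rho[X,\phi]
+\nu^\rho\{\Delta_zu(X)\ge0\}-\nu^\rho\{p\cdot z>0\}.
\end{equation}

\subsection{Convex bodies with bounded curvature}

For a compact convex set $K$ and a measure $\sigma$, let
\[
k_\sigma(K)=\sup_{x,e}\ \sigma\{z:z\cdot e<0,\ x+z\notin K\},
\]
where $x\in\partial K$ and $e$ is an outer unit normal to $K$ at $x$. If $K'$ is also
compact and convex, then
\begin{equation}\label{mink}
k_\sigma(K+K')\le k_\sigma(K).
\end{equation}
Indeed, a boundary point of $K+K'$ with normal $e$ has the form $x+x'$, where $e$ is
normal to $K$ at $x$ and $x'\in K'$. If $x+z\in K$, then $x+x'+z\in K+K'$.

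\begin{prop}[Adapted convex bodies]\label{prop:body}
Let $\sigma$ satisfy \eqref{levy} and let $r>0$. There is a compact convex set $K$ such
that
\[
\bar B_r\subset K\subset\bar B_{3r}\qquad\text{and}\qquad
k_\sigma(K)\le C_N\,m_\sigma(r),\quad\text{where }C_N=(N+2)^3.
\]
\end{prop}

\begin{proof}
We may add to $\sigma$ its reflection through the origin. It is therefore enough to treat
even measures $\sigma\neq0$, with the constant $C_N/2$. In Steps 1 and 2 we also assume
that $\sigma$ is absolutely continuous, with finite total mass $|\sigma|$.

\emph{Step 1: a resolvent equation.} Let $\ell=r/(N+2)$ and
$\lambda=\ell/m_\sigma(\ell)$. For $\gamma>0$ let
$s_\gamma(\tau)=\max(-1,\min(1,\tau/\gamma))$. We solve
\begin{equation}\label{res}
f(x)=|x|+\lambda\int s_\gamma(\Delta_zf(x))\,\sigma(dz).
\end{equation}
With $b=\lambda|\sigma|/\gamma$, the map
$Tf=bf+\lambda\int s_\gamma(\Delta_zf)\,d\sigma$ is order preserving, commutes with
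translations, and satisfies $T(f+c)=Tf+bc$ for constants $c$. Hence
$f\mapsto(Tf+|x|)/(1+b)$ is a contraction, for the uniform distance, on the set of
$1$-Lipschitz functions $f$ such that $f-|x|$ is bounded. Its fixed point $f_\gamma$
solves \eqref{res}.

Let $w=f_\gamma-|x|$, and let $\chi$ be the normalized indicator function of any ball of
radius $\ell$. Then $\|\Delta_z\chi\|_{L^1}\le2N\min(1,|z|/\ell)$. Since $\sigma$ is even
and $s_\gamma$ is odd,
\[
\Big|\int w\chi\,dx\Big|
=\frac\lambda2\Big|\iint s_\gamma(\Delta_zf_\gamma)\,\Delta_z\chi\,dx\,\sigma(dz)\Big|
\le N\lambda\,m_\sigma(\ell)=N\ell .
\]
As $w$ is $2$-Lipschitz, it follows that $|w|\le(N+2)\ell=r$ everywhere. By \eqref{res},
\[
\int s_\gamma(\Delta_zf_\gamma)\,d\sigma\le\frac r\lambda=(N+2)\,m_\sigma(\ell)
\le(N+2)^2m_\sigma(r).
\]
Along a sequence $\gamma\to0$, the functions $f_\gamma$ converge locally uniformly to some
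$f$ with $\big|f-|x|\big|\le r$. By Fatou's lemma,
$\sigma\{\Delta_zf>0\}-\sigma\{\Delta_zf\le0\}\le(N+2)^2m_\sigma(r)$. In other words,
\begin{equation}\label{half}
\sigma\{z:\Delta_zf(x)>0\}\le\tfrac12|\sigma|+\tfrac12(N+2)^2m_\sigma(r)
\qquad\text{for every }x\in\R^N.
\end{equation}

\emph{Step 2: the convex hull.} Let $F=\{f\le2r\}$, and let $K$ be its convex hull. Both
sets lie between $\bar B_r$ and $\bar B_{3r}$. Let $e$ be an outer normal at
$x\in\partial K$. By Carath\'eodory's theorem, $x$ is a convex combination of at most
$N+1$ points $x_i\in F$, all lying on the supporting hyperplane.

If $x_i+z\notin F$, then $\Delta_zf(x_i)>0$. This is the case for all $z$ in the
half-space $\{z\cdot e>0\}$, whose measure is $|\sigma|/2$. So \eqref{half} gives
\[
\sigma\{z:z\cdot e<0,\ x_i+z\notin F\}\le\tfrac12(N+2)^2m_\sigma(r).
\]
If $x+z\notin K$, then $x_i+z\notin F$ for some $i$. Summing over $i$, we obtain
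$k_\sigma(K)\le\frac12C_Nm_\sigma(r)$.

\emph{Step 3: general even measures.} By truncation and mollification, choose even,
finite, absolutely continuous measures $\sigma_j\to\sigma$. Let $K_j$ be the
corresponding bodies. Along a subsequence, $K_j\to K$ in the Hausdorff distance. Let $e$
be an outer normal at $x\in\partial K$. The projection $x_j$ of $x+e$ on $K_j$ tends to
$x$, and the normal $e_j$ at $x_j$ that points to $x+e$ tends to $e$. Hence every compact
subset of the open set $O=\{z\cdot e<0,\ x+z\notin K\}$ is contained in
$\{z\cdot e_j<0,\ x_j+z\notin K_j\}$ for large $j$. Therefore
$\sigma(O)\le\liminf_jk_{\sigma_j}(K_j)\le\frac12C_Nm_\sigma(r)$.
\end{proof}

\begin{cor}[Penalization]\label{cor:pen}
Assume (A3) and \eqref{H}, and let $r,\rho>0$. There is a compact convex set $K$ with
$\bar B_r\subset K\subset\bar B_{18r}$ such that $\psi=\dist(\cdot,K)^2$ satisfies
\[
\sup_x\kappa_+^\infty[x,\psi]\le C_Nm_\nu(r),\qquad
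\sup_x\kappa_+^\rho[x,\psi]\le C_N\frac{\rho\,m_\nu(\rho)}r,\qquad
\lim_{\delta\to0}\ \sup_x\kappa_+^\delta[x,\psi]=0 .
\]
\end{cor}

\begin{proof}
Let $\rho_0=\rho$, and for $j\ge1$ choose $\rho_j>0$ with
$\rho_jm_\nu(\rho_j)\le4^{-j}$. Proposition~\ref{prop:body} gives a body $K_{-1}$ for
$\nu$ and the radius $r$. For $j\ge0$ it gives a body $K_j$ for
$\sigma_j=\nu|_{B_{\rho_j}}$ and the radius $2^{-j}r$, and
\[
k_{\sigma_j}(K_j)\le C_N\,2^j\,\frac{\rho_j\,m_\nu(\rho_j)}r .
\]
Set $K=2\sum_{j\ge-1}K_j$. Let $x\notin K$, let $e=\widehat{D\psi(x)}$, and let
\[
K'=\tfrac12\{\psi\le\psi(x)\}=\sum_{j\ge-1}K_j+\bar B_{\dist(x,K)/2}.
\]
Then $e$ is normal to $K'$ at $x/2$. Suppose that $z\cdot e<0$ and $x/2+z\in K'$. The
convex function $\tau\mapsto\psi(x+\tau z)-\psi(x)$ has a negative derivative at $0$ and
is non-positive at $2$, so it is negative at $1$. This proves that
\[
\{z:\Delta_z\psi(x)\ge0,\ z\cdot e\le0\}\subset
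e^\perp\cup\{z:z\cdot e<0,\ x/2+z\notin K'\}.
\]
Since $\nu(e^\perp)=0$, the three estimates follow from \eqref{mink}.
\end{proof}

\section{Viscosity solutions}\label{sec:visc}

\subsection{Definitions}

Since smooth functions may have infinite curvature, the test functions have to be
selected. We say that $\phi\in C^{1,1}_{\rm loc}(Q)$ is \emph{admissible} if
$\phi(X)\to+\infty$ as $|X|\to\infty$ and
\[
|D\phi(X)|\,\kappa_+^\delta[X,\phi]\to0\quad\text{as }\delta\to0,\
\text{locally uniformly in }X .
\]

\begin{defi}[Viscosity solutions]\label{def}
A bounded upper semicontinuous function $u:Q\to\R$ is a \emph{subsolution} of \eqref{eq}
if, for every admissible $\phi$, there is a global maximum point $X=(t,x)$ of $u-\phi$ at
which either $t=0$ or
\begin{equation}\label{sub}
\partial_t\phi(X)\le M(D\phi(X))\big(c_1(x)+\kappa^*[X,D\phi(X),u]\big).
\end{equation}
The right-hand side is $0$ if $D\phi(X)=0$. A function $v$ is a \emph{supersolution} if
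$-v$ is a subsolution for the datum $(\mu(-\,\cdot),-c_1,\nu)$. A \emph{solution} is a
function that is both a subsolution and a supersolution.
\end{defi}

We require \eqref{sub} at only one maximum point because the usual perturbation that
makes a maximum strict need not preserve admissibility.

In \cite[Definition~1]{imbert}, the inequality is required for all smooth $\phi$ and at
all global maximum points with $t>0$, with $\kappa^*[X,D\phi(X),\phi]$ as curvature term.
Supersolutions are related to subsolutions as above. The next lemma compares the two
notions.

\begin{lem}[Link with Imbert's definition]\label{lem:link}
Under (I1), every bounded subsolution in the sense of \cite{imbert} is a subsolution in
the sense of Definition~\ref{def}. Under (I1) and (I2), the converse holds as well.
\end{lem}

\begin{proof}
For $r\le1$ and $e\in\S$, let $\Pi_{r,e}=\{z:r|z\cdot e|\le|z|^2\}$. We have
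$\Pi_{r,e}\subset P_{r/2,e}\cup B_{r/2}^c$, so this set has finite measure under (I1).

Let $u$ be a subsolution in the sense of \cite{imbert}. Let $\phi$ be admissible, let $X$
be a maximum point of $u-\phi$ with $t>0$, and let $(q,p)=\nabla\phi(X)$. Since $u$ is
bounded, there is $C$ such that
\[
f(Z):=u(X+Z)-u(X)\le g(Z):=(q,p)\cdot Z+C|Z|^2\quad\text{whenever }X+Z\in Q.
\]
If $p=0$, testing with $g$ gives $q\le0$. Otherwise, choose smooth functions $f_j$ with
$f\le f_j\le g+j^{-2}$ and $f_j\to f$ pointwise. Let $\zeta$ be a smooth cut-off function
equal to $1$ on $\{|Z|\le1\}$, and set $\phi_j=\zeta(jZ)g+(1-\zeta(jZ))f_j$. Then
$f\le\phi_j\le g+|Z|^2$, $\phi_j=g$ near $0$, and $\phi_j\to f$ pointwise. Testing with
$\phi_j$ gives
\[
q\le M(p)\Big(c_1(x)+\int\big(\un_{\{\phi_j(0,z)\ge0\}}-\un_{\{p\cdot z>0\}}\big)\,\nu(dz)\Big).
\]
The integrands are bounded above by the indicator function of a fixed set
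$\Pi_{r,\hat p}$. Fatou's lemma then yields \eqref{sub}.

Assume now (I2) as well. We have
\[
r\,\nu(\Pi_{r,e}\cap B_\delta)\le r\,\nu(P_{r/2,e}\cap B_\delta)
+r\,\nu(B_{r/2}^c)\,\un_{\{r<2\delta\}},
\]
and this tends to $0$ with $\delta$, uniformly in $r\le1$ and $e$. Hence every coercive
$C^{1,1}_{\rm loc}$ function is admissible. If $\phi$ is smooth and $u-\phi$ has a global
maximum at $X$, we apply Definition~\ref{def} to $\phi+|\cdot-X|^2$ and use
$\kappa^*[X,p,u]\le\kappa^*[X,p,\phi]$.
\end{proof}

\subsection{Stability results}

\begin{lem}[Stability]\label{lem:stab}
Let $\nu_n\to\nu$, and assume that $\nu_n\le\nu$ on a fixed ball $B_{\rho_0}$. Let $u_n$
be uniformly bounded subsolutions for $(\mu,c_1,\nu_n)$. Assume that they converge
pointwise to an upper semicontinuous function $u$, and that $\limsup u_n(X_n)\le u(X)$
whenever $X_n\to X$. Then $u$ is a subsolution for $(\mu,c_1,\nu)$.
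\end{lem}

The lemma applies to locally uniform limits and to non-increasing limits.

\begin{proof}
A function $\phi$ that is admissible for $\nu$ is admissible for every $\nu_n$. Let $X_n$
be the maximum points of $u_n-\phi$ given by Definition~\ref{def}. Along a subsequence,
$X_n$ tends to a maximum point $X$ of $u-\phi$, and $u_n(X_n)\to u(X)$. Suppose that
$t>0$. Let $p_n=D\phi(X_n)$ and $p=D\phi(X)$. Choose $\rho<\rho_0$ with
$\nu(\partial B_\rho)=0$. By \eqref{split} and admissibility, for large $n$,
\[
\partial_t\phi(X_n)\le o_\rho(1)+M(p_n)\big(c_1(x_n)
+\nu_n^\rho\{\Delta_zu_n(X_n)\ge0\}-\nu_n^\rho\{p_n\cdot z>0\}\big),
\]
where $o_\rho(1)\to0$ as $\rho\to0$, uniformly in $n$. Every limit of points of the sets
$\{z:\Delta_zu_n(X_n)\ge0\}$ belongs to $\{z:\Delta_zu(X)\ge0\}$. We let $n\to\infty$
using \eqref{port}, and then let $\rho\to0$. If $p=0$, we get $\partial_t\phi(X)\le0$. If
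$p\ne0$, we get \eqref{sub} by monotone convergence in each of the two terms of
$\kappa^*$.
\end{proof}

\begin{lem}[Initial layer]\label{lem:init}
Assume \eqref{H}. Let $u_0$ have a modulus of continuity $\omega_0$, and let $u$ be a
subsolution with $u(0,\cdot)\le u_0$. If $|u|,|u_0|\le A$, then for all $r>0$
\[
u(t,x)\le u_0(x)+\omega_0(19r)+C_rt,\qquad
C_r=1+\frac{4A}r\|\mu\|_\infty\big(\|c_1\|_\infty+C_Nm_\nu(r)\big).
\]
\end{lem}

\begin{proof}
Fix $x_0$, let $\psi$ be given by Corollary~\ref{cor:pen}, and consider the admissible
function
\[
\phi(t,x)=u_0(x_0)+\omega_0(19r)+2Ar^{-2}\psi(x-x_0)+C_rt .
\]
We have $u\le\phi$ at $t=0$, and also wherever $\psi(x-x_0)\ge r^2$. If the maximum of
$u-\phi$ were positive, every maximum point would therefore satisfy $t>0$ and
$|D\phi|\le4A/r$. Then \eqref{sub} would give $C_r\le C_r-1$. Hence $u\le\phi$, and we
take $x=x_0$.
\end{proof}

\subsection{Existence and uniqueness results}

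We say that \emph{comparison holds} for a datum if $u\le v$ in $Q$ whenever $u$ is a
subsolution, $v$ is a supersolution, and $u(0,\cdot)\le u_0\le v(0,\cdot)$ for some
$u_0\in BUC(\R^N)$.

\begin{thm}[Comparison principle]\label{thm:comp}
Let $\nu$ satisfy (A3). The following statements are equivalent.
\begin{itemize}
\item[(i)] The measure $\nu$ satisfies \eqref{H}.
\item[(ii)] Comparison holds for all $\mu$ and $c_1$ satisfying (A1) and (A2).
\item[(iii)] Comparison holds for $\mu\equiv1$ and $c_1\equiv0$.
\end{itemize}
If $\nu$ satisfies (I1), the same equivalence holds for bounded sub- and supersolutions
in the sense of \cite{imbert}.
\end{thm}

We prove (i)$\Rightarrow$(ii) in a stronger form, in which the two functions solve
slightly different equations.

\begin{thm}[Asymptotic comparison]\label{thm:asym}
Let the data $(\mu_n,c_n,\nu_n)$ and $(\mu_n',c_n',\nu_n')$ both converge to a datum
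$(\mu,c_1,\nu)$, and assume that all these measures satisfy \eqref{H}. Let $u_n$ be
subsolutions for the first sequence and $v_n$ supersolutions for the second, all
uniformly bounded. Assume that $u_n(0,\cdot)\le u_0+o(1)$ and
$v_n(0,\cdot)\ge u_0-o(1)$, uniformly in $\R^N$, for some $u_0\in BUC(\R^N)$. Then
\[
\limsup_{n\to\infty}\ \sup_{[0,T]\times\R^N}(u_n-v_n)\le0\qquad\text{for all }T>0 .
\]
\end{thm}

The proof uses the following lemma, which we prove afterwards.

\begin{lem}[Rigidity]\label{lem:rigid}
Let $\sigma$ be a finite measure satisfying \eqref{H}, let $\Lambda:\R^N\to\R$ be
semiconvex, let $O$ be a non-empty open set, and let $\vartheta>0$. Assume that for every
$a\in O$ there is a Borel set $S_a$ such that
\[
\sigma(S_a)\ge\vartheta\qquad\text{and}\qquad
\Lambda(a+z-z')\ge\Lambda(a)\quad\text{for all }z,z'\in S_a .
\]
Then $\Lambda$ is constant on some ball contained in $O$.
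\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
After adding constants, we may assume that $u_n(0,\cdot)\le u_0\le v_n(0,\cdot)$. Let $A$
bound $|u_n|$, $|v_n|$ and $|u_0|$, and let $L$ be the Lipschitz constant of $c_1$. If the
conclusion is false, there are $\eta,\theta>0$ such that, along a subsequence, the
non-decreasing functions
\[
G_n(d)=\sup\{u_n(X)-v_n(Y)-\eta t:\ X,Y\in Q,\ |X-Y|\le d\},\qquad d\ge0,
\]
take their values in $[\theta,2A]$. By Helly's theorem we may assume that $G_n\to G$
pointwise.

\emph{Step 1: choice of the parameters.} Let $C_1=4\sqrt A+37$. For $\eps\in(0,1)$ set
\[
\gamma=G(C_1\sqrt\eps)-G(0+)+\eps,\qquad
\vartheta=\frac{\eta}{3\|\mu\|_\infty}\sqrt{\frac\eps{2\gamma}} .
\]
Then $\gamma\ge\eps$, and $\gamma\to0$ as $\eps\to0$. We fix $\eps$ so small that
\begin{equation}\label{ch1}
40L\sqrt{\eps\gamma}\le\vartheta
\end{equation}
and that, for all $n$,
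\begin{equation}\label{ch2}
u_n(X)-v_n(Y)<\theta/2\quad\text{if }|X-Y|\le C_1\sqrt\eps\text{ and }\min(t,s)=0 .
\end{equation}
Condition \eqref{ch2} can be met by Lemma~\ref{lem:init}, applied to $u_n$ and $-v_n$,
because for each $r$ the constants $C_r$ are bounded in $n$. Next we fix $\rho>0$ such
that
\begin{equation}\label{ch3}
\nu(\partial B_\rho)=0\qquad\text{and}\qquad
2C_N\frac{\rho\,m_\nu(\rho)}\eps\le\vartheta .
\end{equation}

\emph{Step 2: the function $\Lambda$.} Let $K_n$ and $K_n'$ be given by
Corollary~\ref{cor:pen} for $\nu_n$ and $\nu_n'$, with $r=\eps$ and this $\rho$. Set
\[
\Psi_n(t,x)=\frac{t^2+\dist(x,K_n)^2}{2\eps},\qquad
\Psi_n'(t,x)=\frac{t^2+\dist(x,K_n')^2}{2\eps}.
\]
The gradient of $\Psi_n$ is $1/\eps$-Lipschitz and $|\nabla\Psi_n|^2=2\Psi_n/\eps$. The
same holds for $\Psi_n'$. For $X,Y\in Q$, $W\in\R^{1+N}$ and $a\in\R^N$, let
\[
\Phi_n(X,Y,W;a)=u_n(X)-\eta t-\Psi_n(X-W-a)-v_n(Y)-\Psi_n'(Y-W),
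\]
and let $\Lambda_n(a)=\sup_{X,Y,W}\Phi_n(X,Y,W;a)$. Then $|\Lambda_n|\le2A$, and
$\Lambda_n+|a|^2/(2\eps)$ is convex. Along a subsequence, $\Lambda_n$ converges locally
uniformly to a semiconvex function $\Lambda$.

From now on we fix $a\in B_{\eps/2}$. Further subsequences may depend on $a$, but
$\Lambda$ does not. Taking $W=Y$ and using $B_\eps\subset K_n$, we find
$\Lambda_n(a)\ge G_n(d)-d^2/(2\eps)$ for all $d\le\eps/2$. Hence
\begin{equation}\label{low}
\Lambda(a)\ge G(0+)\ge\theta .
\end{equation}

\emph{Step 3: contact points.} Choose $W_n$ such that
$\sup_{X,Y}\Phi_n(X,Y,W_n;a)\ge\Lambda_n(a)-1/n$. Once $W_n$ is fixed, the variables $X$
and $Y$ are decoupled, and the test functions $\eta t+\Psi_n(\cdot-W_n-a)$ and
$\Psi_n'(\cdot-W_n)$ are admissible. Let $X_n$ and $Y_n$ be the maximum points that
Definition~\ref{def} provides for $u_n$ and $-v_n$. Then
\begin{equation}\label{near}
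\Phi_n(X_n,Y_n,W_n;a)\ge\Lambda_n(a)-1/n .
\end{equation}
Set
\[
(q_n,p_n)=\nabla\Psi_n(X_n-W_n-a),\qquad(q_n',p_n')=-\nabla\Psi_n'(Y_n-W_n),
\]
and let $\pi_n=\Psi_n(X_n-W_n-a)+\Psi_n'(Y_n-W_n)$. Since
$K_n,K_n'\subset\bar B_{18\eps}$, we have
\[
|X_n-Y_n|\le2\sqrt{2\eps\pi_n}+37\eps .
\]
For large $n$, the right-hand side of \eqref{near} exceeds $\theta/2$. So $\pi_n\le2A$ and
$|X_n-Y_n|\le C_1\sqrt\eps$, and \eqref{ch2} shows that $t_n,s_n>0$. Moreover, by
\eqref{near} and \eqref{low},
$\pi_n\le G_n(C_1\sqrt\eps)-\Lambda_n(a)+1/n\le\gamma$ for large $n$. Consequently
\begin{equation}\label{est}
|X_n-Y_n|\le40\sqrt{\eps\gamma},\qquad
|(q_n,p_n)|,\ |(q_n',p_n')|\le\sqrt{2\gamma/\eps}.
\end{equation}

Replacing $W_n$ by $W_n+Z$ and using \eqref{near}, we obtain
\[
(q_n-q_n',\,p_n-p_n')\cdot Z-|Z|^2/\eps\le1/n\qquad\text{for all }Z\in\R^{1+N}.
\]
Along a subsequence, $(q_n,p_n)$ and $(q_n',p_n')$ therefore have a common limit $(q,p)$.
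Replacing $a$ by $a+\zeta$ instead, we obtain in the limit
\begin{equation}\label{subgrad}
\Lambda(a+\zeta)\ge\Lambda(a)+p\cdot\zeta-\frac{|\zeta|^2}{2\eps}
\qquad\text{for all }\zeta\in\R^N.
\end{equation}

\emph{Step 4: the viscosity inequalities.} Let $M_n$ and $M_n'$ be associated with $\mu_n$
and $\mu_n'$. Let $\kappa_n=\kappa^*[X_n,p_n,u_n]$ and
$\kappa_n'=\kappa^*[Y_n,-p_n',-v_n]$, computed with $\nu_n$ and $\nu_n'$ respectively.
Then
\[
\eta+q_n\le M_n(p_n)\big(c_n(x_n)+\kappa_n\big),\qquad
-q_n'\le M_n'(p_n')\big(-c_n'(y_n)+\kappa_n'\big).
\]
By Corollary~\ref{cor:pen}, $\kappa_n$ and $\kappa_n'$ are bounded above uniformly in $n$.
If $p=0$, adding the two inequalities gives $\eta\le0$ in the limit. Hence $p\ne0$. We
divide by $M_n(p_n)$ and $M_n'(p_n')$ and add. By \eqref{est} and \eqref{ch1},
\begin{equation}\label{gap}
\liminf_n(\kappa_n+\kappa_n')\ge\frac\eta{M(p)}-40L\sqrt{\eps\gamma}
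\ge3\vartheta-\vartheta=2\vartheta .
\end{equation}

\emph{Step 5: the set $S_a$.} Consider the closed sets
\[
E_n=\{z:\Delta_zu_n(X_n)\ge0\},\qquad F_n=\{z:\Delta_zv_n(Y_n)\le0\}.
\]
Along a subsequence they converge, in the sense of Kuratowski, to closed sets $E$ and $F$.
Let $S_a=E\cap F$. By \eqref{split}, Corollary~\ref{cor:pen}, \eqref{ch3} and
\eqref{port},
\[
\limsup_n(\kappa_n+\kappa_n')
\le\vartheta+\nu^\rho(E)+\nu^\rho(F)-\nu^\rho\{p\cdot z\neq0\}
\le\vartheta+\nu^\rho(S_a).
\]
The last inequality uses $\nu(p^\perp)=0$. Together with \eqref{gap}, this gives
$\nu^\rho(S_a)\ge\vartheta$.

Let $z,z'\in S_a$, and choose $z_n\in E_n$ and $z_n'\in F_n$ with $z_n\to z$ and
$z_n'\to z'$. The following translation leaves the arguments of $\Psi_n$ and $\Psi_n'$
unchanged, so
\[
\Phi_n(X_n+z_n,\,Y_n+z_n',\,W_n+z_n';\,a+z_n-z_n')\ge\Phi_n(X_n,Y_n,W_n;a).
\]
By \eqref{near}, $\Lambda(a+z-z')\ge\Lambda(a)$.

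This holds for every $a\in B_{\eps/2}$, with the same $\rho$ and $\vartheta$. By
Lemma~\ref{lem:rigid}, $\Lambda$ is constant on a ball contained in $B_{\eps/2}$. At the
center of that ball, this contradicts \eqref{subgrad}, because $p\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $\mathcal D$ be the set of points where $\Lambda$ is differentiable. By semiconvexity,
$\mathcal D$ has full Lebesgue measure and $D\Lambda$ is continuous on $\mathcal D$.
Consider the pairs formed by an open ball $U\subset O$ and a linear subspace $V$ with
$D\Lambda(U\cap\mathcal D)\subset V$. Choose such a pair with $d=\dim V$ minimal. In $U$,
the function $\Lambda$ is invariant along $V^\perp$. If $d=0$ we are done, so we assume
$d\ge1$ and look for a contradiction.

The set $D\Lambda(U\cap\mathcal D)$ is not covered by finitely many proper subspaces
$V_1,\dots,V_j$ of $V$. Indeed, by minimality, $D\Lambda\notin V_1$ at some point of
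$U\cap\mathcal D$. By continuity this remains true at all points of $\mathcal D$ in a
smaller ball. We repeat the argument in that ball with $V_2$, and so on.

Fix an integer $k$ with $k\vartheta>(d-1)\sigma(\R^N)$. By the previous paragraph, we can
choose successively $a_1,\dots,a_k\in U\cap\mathcal D$ so that any $d$ of the vectors
$p_i=D\Lambda(a_i)$ form a basis of $V$. Since
\[
\int\sum_{i=1}^k\un_{S_{a_i}}\,d\sigma>(d-1)\,\sigma(\R^N),
\]
some $d$ of the sets $S_{a_i}$ have an intersection $S$ with $\sigma(S)>0$. We may assume
that they are the first $d$.

Let $z,z'\in S$ be close to each other, and let $\zeta$ be the orthogonal projection of
$z-z'$ on $V$. For $i\le d$,
\[
\Lambda(a_i\pm\zeta)=\Lambda(a_i\pm(z-z'))\ge\Lambda(a_i).
\]
Since $\Lambda$ is differentiable at $a_i$, this gives $|p_i\cdot\zeta|\le o(|\zeta|)$.
But $\max_{i\le d}|p_i\cdot\zeta|\ge c|\zeta|$ on $V$ for some $c>0$. Hence there is
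$\delta>0$ such that $\zeta=0$ whenever $|z-z'|<\delta$. Thus $S$ is covered by countably
many translates of $V^\perp$. Each of them lies in an affine hyperplane, so
$\sigma(S)=0$ by \eqref{H}. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Theorem~\ref{thm:asym}, applied to constant sequences, gives (i)$\Rightarrow$(ii). Under
(I1), Lemma~\ref{lem:link} transfers this implication to the definition of \cite{imbert}.
The implication (ii)$\Rightarrow$(iii) is trivial.

Assume that $\nu\{z\cdot e=h\}>0$ for some $e\in\S$ and $h\ge0$, and let $\mu\equiv1$,
$c_1\equiv0$. We construct bounded smooth functions that satisfy
\begin{equation}\label{class}
|Du|\,\kappa_*[X,Du,u]\le\partial_tu\le|Du|\,\kappa^*[X,Du,u]\quad\text{where }Du\ne0,
\end{equation}
and $\partial_tu=0$ where $Du=0$. Such functions satisfy the viscosity inequalities of
both definitions.

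\emph{Case 1: $\nu(e^\perp)>0$.} For $u_\lambda=\arctan(x\cdot e+\lambda t)$ we have
$\kappa^*=\nu(e^\perp)=-\kappa_*$. So $u_\lambda$ satisfies \eqref{class} for all small
$\lambda$. These functions have the same initial value, and comparison fails.

\emph{Case 2: $\nu(e^\perp)=0$ and $h>0$.} Let $\bar\nu$ be the image of $\nu$ under
$z\mapsto z\cdot e$, and let $m_0=\bar\nu(h\Z)\in(0,+\infty)$. For $\ell\in(0,h)$ set
\[
k_\pm(\ell)=\int\big(\un_{(0,\ell)+h\Z}(\pm\tau)-\un_{(0,+\infty)}(\pm\tau)\big)\,\bar\nu(d\tau).
\]
The integrands vanish near $0$, so $k_+$ and $k_-$ are finite. They are non-decreasing,
and we choose a point $\ell_0$ at which both are continuous. Let $g$ be smooth, with $g=0$
on $(-\infty,-\delta]$, $g=1$ on $[\delta,+\infty)$, and $g'>0$ in between. For
$\lambda\in[m_0/3,2m_0/3]$ let
\[
u_\lambda(t,x)=\sum_{j\in\Z}
g\big(x\cdot e-jh+(k_+(\ell_0)+\lambda)t\big)\,
g\big(jh+\ell_0-x\cdot e+(k_-(\ell_0)+\lambda)t\big).
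\]
Take $\delta$ and $T$ small. Then for $t\le T$ and $b\in(0,1)$, the set
$\{u_\lambda(t,\cdot)>b\}$ is an $h$-periodic union of open slabs, and
$\{u_\lambda(t,\cdot)\ge b\}$ is its closure. The width $\ell$ of the slabs satisfies
$|k_\pm(\ell)-k_\pm(\ell_0)|\le m_0/3$. On a face where $\widehat{Du_\lambda}=\pm e$, the
curvature $\kappa^*$ counts the hyperplanes $\{z\cdot e\in h\Z\}$ and $\kappa_*$ does
not. Thus
\[
\kappa_*=k_\pm(\ell)\le k_\pm(\ell_0)+\lambda
=\frac{\partial_tu_\lambda}{|Du_\lambda|}\le k_\pm(\ell)+m_0\le\kappa^* .
\]
Where $u_\lambda\in\{0,1\}$ we have $\nabla u_\lambda=0$. So \eqref{class} holds for
$t\le T$.

For $t>T$, extend $u_{2m_0/3}$ by $0$ and $u_{m_0/3}$ by $1$. The first function is a
subsolution, because a test function touching it from above at time $T$ has a time
derivative at most $\partial_tu_{2m_0/3}(T-,\cdot)$. In the same way, the second is a
supersolution. They have the same smooth periodic initial value, and the first exceeds the
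second somewhere.
\end{proof}

\begin{thm}[Existence and continuous dependence]\label{thm:exist}
Assume (A1)--(A3) and \eqref{H}. For every $u_0\in BUC(\R^N)$ there is a unique solution
$u$ of \eqref{eq} with $u(0,\cdot)=u_0$.

If data satisfying \eqref{H} converge to $(\mu,c_1,\nu)$, and initial conditions in
$BUC(\R^N)$ converge uniformly to $u_0$, then the corresponding solutions converge to $u$
uniformly on $[0,T]\times\R^N$ for every $T$.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:comp}. So does the bound $|u|\le\|u_0\|_\infty$,
since constants are solutions. The last statement then follows from
Theorem~\ref{thm:asym}.

For existence we use the following special case of \cite[Theorem~3]{imbert}: if $\nu$ has
a density in $C_c^\infty(\R^N\setminus\{0\})$ and $u_0$ is bounded and Lipschitz, there is
a bounded continuous solution in the sense of \cite{imbert}. By Lemma~\ref{lem:link}, it
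is a solution in our sense.

Suppose that $\nu$ has compact support in $\R^N\setminus\{0\}$. We mollify $\nu$ and $u_0$
and call $u_n$ the corresponding solutions. Theorem~\ref{thm:asym}, applied to any two
subsequences, shows that $(u_n)$ is a Cauchy sequence for the uniform norm on each
$[0,T]\times\R^N$. The mollified measures vanish on a fixed ball, so the limit is a
solution by Lemma~\ref{lem:stab}. For a general $\nu$, we repeat this argument with the
restrictions of $\nu$ to $\{1/n<|z|<n\}$.
\end{proof}

\begin{rem}
Under (I1), (I2) and \eqref{H}, Lemma~\ref{lem:link} shows that $u$ is also the unique
bounded solution in the sense of \cite{imbert}. Without (I1) and (I2), we claim existence
only in the sense of Definition~\ref{def}. In all cases $u$ is the limit of the solutions
of \cite{imbert} for regularized kernels.
\end{rem}

\section{The level set approach}\label{sec:lsa}

We now check that the evolution of the front does not depend on the function used to
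represent it.

\begin{thm}[Consistency]\label{thm:geom}
Assume (A1)--(A3) and \eqref{H}. Let $u$ and $v$ be the solutions with initial values
$u_0,v_0\in BUC(\R^N)$. If $\{u_0>0\}\subset\{v_0>0\}$, then
$\{u(t,\cdot)>0\}\subset\{v(t,\cdot)>0\}$ for all $t>0$. The same holds for the sets where
the functions are negative.
\end{thm}

\begin{proof}
Let $\Theta$ be a smooth increasing diffeomorphism of $\R$. If $\phi$ is admissible and
$\max(\Theta(v)-\phi)=0$, then $\Theta^{-1}(\phi)$ is admissible and
$v-\Theta^{-1}(\phi)$ has the same maximum points. It follows that $\Theta(v)$ is a
subsolution, and likewise a supersolution. By Lemma~\ref{lem:stab}, $\Theta(v)$ is a
solution for every continuous non-decreasing $\Theta$. In particular $kv^+$ is a solution
for every $k>0$.

Let $w_k$ be the solution with initial value $\min(u_0^+,kv_0^+)$. By comparison,
$w_k\le kv^+$ and the sequence $(w_k)$ is non-decreasing. Its limit $w$ is a supersolution
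by Lemma~\ref{lem:stab}, and $w(0,\cdot)=u_0^+$. Hence $u\le w$. If $u(X)>0$, then
$w_k(X)>0$ for some $k$, and so $v(X)>0$. For the negative sets, apply this to $-u$ and
$-v$.
\end{proof}

Thus the three sets $\{u(t,\cdot)>0\}$, $\{u(t,\cdot)=0\}$ and $\{u(t,\cdot)<0\}$ depend
only on the corresponding sets at time $0$. We conclude by showing that a singularity
stronger than \eqref{levy} leaves no flow of bounded sets.

\begin{prop}[Instantaneous extinction]\label{prop:ext}
Assume (A1) and (A2). Let $\nu$ be finite outside every ball $B_\delta$ and satisfy
\eqref{H}, and assume that $\int_{B_1}|z|\,d\nu=+\infty$. Let $u_0\ge0$ be continuous with
compact support, and let $u_n$ be the solution for the truncated measure $\nu^{1/n}$. Then
$\sup_xu_n(t,x)\to0$ for every $t>0$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:exist}, we may replace $\nu^{1/n}$ by a sufficiently fine
mollification $\nu_n$. This measure is finite and absolutely continuous, and it vanishes
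near $0$. Every coercive $C^{1,1}_{\rm loc}$ function is then admissible, so \eqref{sub}
holds at every maximum point with $t>0$. The masses $\nu_n(B_1^c)$ are bounded.

By compactness, there is $\theta_0\in\S$ such that
$\int_{B_1\cap\mathcal C}|z|\,d\nu=+\infty$ for every open cone $\mathcal C$ containing
$\theta_0$. Fix a unit vector $e\perp\theta_0$. Then
\begin{equation}\label{cone}
\int_{\{z\in B_1:\ |\hat z\cdot e|<\tau\}}|z|\,d\nu_n\to+\infty
\qquad\text{for every }\tau>0 .
\end{equation}
Suppose that $\sup_xu_n(t_1,x)\ge b>0$ along a subsequence, for some $t_1>0$. In what
follows, the positive constants $c$ and $C$ do not depend on $n$.

\emph{Step 1: symmetrization.} If $g$ is smooth, bounded and non-increasing and $e'\in\S$,
then $g(x\cdot e'-\|\mu\|_\infty\|c_1\|_\infty t)$ is a supersolution. By comparison, there
is $R$ such that $u_n(t,x)=0$ for $|x|\ge R$, $t\le2t_1$ and all $n$. Define
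\[
\Lambda_n(a)=\max_{X,Y\in Q}\Big\{u_n(X)+u_n(Y)
-\frac{(t-t_1)^2+(s-t_1)^2+|x-y-a|^2}{2\eps}\Big\}.
\]
Here $\eps$ is fixed so small that $|t-t_1|,|s-t_1|\le t_1/2$ and $|x-y-a|\le1$ wherever
the expression in braces is non-negative. The functions $\Lambda_n$ are semiconvex and
Lipschitz, uniformly in $n$. Let $b_n=\max_Q\big(u_n-(t-t_1)^2/(2\eps)\big)\ge b$. Then
$\Lambda_n(0)=2b_n$, while $\Lambda_n(a)\le b_n$ for $|a|\ge2R+1$.

Let $\Lambda_n$ be differentiable at $a$, with $p=D\Lambda_n(a)\ne0$, and let $(X,Y)$
realize the maximum. Then $u_n$ is touched from above at $X$ with space gradient $p$, and
at $Y$ with space gradient $-p$. The time derivatives of the test functions are bounded.
Moreover $\Delta_zu_n(X)\le\Delta_z\Lambda_n(a)$ and
$\Delta_zu_n(Y)\le\Delta_{-z}\Lambda_n(a)$. For almost every such $a$, the level set of
$\Lambda_n$ through $a$ is Lebesgue negligible. The two viscosity inequalities then give
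\begin{equation}\label{symm}
\frac12\int\big(\sgn\Delta_z\Lambda_n(a)+\sgn\Delta_{-z}\Lambda_n(a)\big)\,\nu_n(dz)
\ge-C\Big(1+\frac1{|p|}\Big).
\end{equation}

\emph{Step 2: integration.} Let $U=B_{2R+3}$ and $\beta=b/(8R+12)$. Let $\lambda_n$ be the
maximum of $\Lambda_n(a)-\beta e\cdot a$ on $\bar U$. For $0<\delta<b/2$, the function
\[
\chi(a)=\big(\Lambda_n(a)-\beta e\cdot a-\lambda_n+\delta\big)^+\un_U(a)
\]
is supported in $\bar B_{2R+1}$. By semiconvexity, if $\delta$ is small enough
(independently of $n$), then $|D\Lambda_n-\beta e|\le\sqrt{2\delta/\eps}\le\beta/2$ almost
everywhere on $\{\chi>0\}$. Since $\chi$ is uniformly Lipschitz and has maximum $\delta$,
we have $c\le\int\chi\le C$. Integrating \eqref{symm} against $\chi$ gives
\begin{equation}\label{bound}
\int I(z)\,\nu_n(dz)\le C,\qquad\text{where }
I(z)=\int\sgn(\Delta_z\Lambda_n)\,\Delta_z\chi\,da .
\end{equation}

Clearly $|I|\le C$. Let $|z|<1$ and $k=\beta e\cdot z$. At each point,
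$\Delta_z\chi=\xi\,(\Delta_z\Lambda_n-k)$ for some $\xi\in[0,1]$. By convexity,
\[
|k+\Delta_z\chi|-|k|\le\xi\big(|\Delta_z\Lambda_n|-|k|\big)
\le\sgn(\Delta_z\Lambda_n)\,\Delta_z\chi .
\]
The left-hand side is at least $\sgn(k)\Delta_z\chi$, which has integral $0$. So
$I(z)\ge0$. The left-hand side is also at least $|\Delta_z\chi|-2|k|\un_U$. Summing the
increments of $\chi$ along the direction $z$, we get
$\int|\Delta_z\chi|\ge c|z|\int\chi$. Therefore
\[
I(z)\ge\big(c|z|-C|e\cdot z|\big)^+\qquad\text{for }|z|<1 .
\]
For small $\tau$, this makes \eqref{bound} incompatible with \eqref{cone}.
\end{proof}

\end{document}
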